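\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\SP}{\#\mathsf{P}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\title{Complexity of the Betti numbers of nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aldi, Gharibian and Rudolph ask in \cite{AGR} for the complexity of computing the Betti numbers of a $2$-step nilpotent Lie algebra, or equivalently of a compact $2$-step nilmanifold. We show that this problem is complete for polynomial space: even the parity of one Betti number is $\PS$-complete, in every characteristic. We also show that the problem is $\SP$-hard for the Dani--Mainkar algebras of bipartite graphs, and that the total Betti number of a rational nilpotent Lie algebra of class at most five is $\PS$-hard to compute.
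\end{abstract}
\bigskip

\section{Introduction}

We fix a field $\K$, equal to $\Q$ or to $\mathbb{F}_p$. A Lie algebra $\n$ over $\K$ is finite-dimensional, and is presented to an algorithm by its structure constants. We write $C(\n)=(\bigwedge\n^\vee,d)$ for its Chevalley--Eilenberg complex, $b_k(\n)=\dim H^k(\n)$ for its \textit{Betti numbers}, and $b(\n)=\sum_k b_k(\n)$ for its \textit{total Betti number}. We usually define $\n$ by giving $d$ on a basis of $\n^\vee$, and we omit the sign $\wedge$.

If $\K=\Q$ and $\n$ is nilpotent, the simply connected Lie group of $\n\otimes\mathbb{R}$ contains a lattice. By Nomizu's theorem \cite{No}, the $b_k(\n)$ are the Betti numbers of the quotient, which is a compact \textit{nilmanifold}.

\medskip

Dani and Mainkar \cite{DM} attach to a finite simple graph $G$ the $2$-step nilpotent Lie algebra $\Lie(G)$ defined by
\[
dx_u=0 \quad (u \text{ a vertex}),\qquad dz_{uv}=x_ux_v\quad (uv \text{ an edge}),
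\]
an orientation being chosen on each edge. Its Betti numbers are known for some families, among them complete graphs \cite{Ko,Si}, stars \cite{ACJ,AB1} and paths \cite{AB2}. The hardness results closest to ours are the following.
\begin{enumerate}
\item[1.] Computing the Betti numbers of a simply connected elliptic space from its Sullivan model is $\mathsf{NP}$-hard \cite{GL}.
\item[2.] Computing Betti numbers is $\SP$-hard for complexes given by a general local differential on a fermionic Fock space \cite{CC}.
\item[3.] Deciding whether a clique complex has non-zero homology in a given degree is $\PS$-complete \cite[Theorem 6.9]{Ru}.
\item[4.] For a rational $2$-step nilpotent $\n$, deciding whether the \textit{basic cohomology}, that is the image of $H^k(\n/[\n,\n])$ in $H^k(\n)$, is non-zero is $\PS$-complete \cite[Theorem 41]{AGR}.
\end{enumerate}

The last result concerns one summand of $H^k(\n)$ and gives no control of the others. The first open question of \cite{AGR} is to find the complexity of the full Betti numbers; its authors point out that these are not understood even for the algebras $\Lie(G)$. Our main theorem answers this question.

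\begin{thm}\label{main}
The number $b_k(\n)$ can be computed from $(\n,k)$ in polynomial space. For $2$-step nilpotent Lie algebras, deciding whether $b_k(\n)$ is odd is $\PS$-complete under polynomial-time many-one reductions. This remains true if the structure constants lie in $\{0,1,-1\}$ and each basis vector is involved in a bounded number of non-zero ones.
\end{thm}

\textit{Remark}. The parity of a difference of two $\SP$ functions is a problem in $\oplus\mathsf{P}$. Hence, unless $\oplus\mathsf{P}=\PS$, no formula expresses these Betti numbers as a count, even with signs, of objects of polynomial size that can be recognized in polynomial time.

\medskip

In the next two theorems, hardness refers to polynomial-time Turing reductions.

\begin{thm}\label{graphs}
Computing $b_k(\Lie(G))$ from $(G,k)$ is $\SP$-hard, even for bipartite graphs $G$.
\end{thm}

\begin{thm}\label{total}
Let $\K=\Q$. Computing $b(\n)$ is $\PS$-hard for nilpotent Lie algebras of class at most five.
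\end{thm}

The three proofs have a common plan. The complex $C(\n)$ splits under a torus, and a hard problem is placed in a summand which is extremal, for the degree or for the weight, and can therefore be computed exactly. The main task is to eliminate the exponentially many other summands without knowing their cohomology.

In Section \ref{secauto} we attach a Lie algebra to an automaton working on a circular tape with $n$ cells. The summands involving every cell begin in degree $n$, where they count the cycles of the automaton. In Section \ref{secparity} we build two automata which become isomorphic when any one cell is removed, so that the remaining summands cancel. For graphs, the unwanted summands are removed by attaching trees to the vertices and interpolating (Section \ref{secgraphs}). In Section \ref{sectotal}, total Betti numbers are used to recover a character of $SL_2^3$, and the answer is read on a face of its weight polytope. Section \ref{secex} contains two examples. The table gives the resulting picture.
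\[
\begin{array}{l|c|l}
\text{Lie algebras} & \text{invariant} & \text{complexity}\\
\hline
2\text{-step nilpotent} & b_k & \PS\text{-complete}\\
\Lie(G) & b_k & \SP\text{-hard, in polynomial space}\\
\text{class at most } 5, \text{ over }\Q & b & \PS\text{-hard, in polynomial space}
\end{array}
\]
We do not know whether the second problem is $\PS$-hard, nor whether the class can be lowered in the third.

\section{Cohomology of $\n(\A)$}\label{secauto}

Let $n\geq 2$. The \textit{cells} are the integers $1,\dots,n$, read modulo $n$.

\begin{defn}
An automaton $\A$ of length $n$ consists of a finite alphabet $\Sigma$, a finite set of states $Q=Q_1\sqcup\dots\sqcup Q_n$, and a map $\delta:Q\times\Sigma\to Q\times\Sigma$ which sends $Q_i\times\Sigma$ into $Q_{i+1}\times\Sigma$ for each cell $i$.
\end{defn}

A \textit{configuration} is a pair $(q,w)\in Q\times\Sigma^n$. If $q\in Q_i$ and $\delta(q,w_i)=(q',\sigma')$, its successor is $\Pi(q,w)=(q',w')$, where $w'$ is obtained from $w$ by writing $\sigma'$ in cell $i$. The map $\Pi$ need not be injective. Let $\cyc(\A)$ be the number of its cycles, that is, of its periodic orbits.

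The Lie algebra $\n(\A)$ has dual basis $a_q$, $b_{i,\sigma}$, $z_{q,\sigma}$, where $q\in Q$, $\sigma\in\Sigma$ and $i$ is a cell. The $a$'s and $b$'s are closed, and
\begin{equation}\label{dz}
dz_{q,\sigma}=a_q\,b_{i,\sigma}-a_{q'}\,b_{i,\sigma'}\qquad\text{if } q\in Q_i \text{ and } \delta(q,\sigma)=(q',\sigma').
\end{equation}
It is $2$-step nilpotent. As in \cite{AGR}, a word is encoded by a product of one generator from each block, and a relation by a central generator.

We say that $b_{i,\sigma}$, and $z_{q,\sigma}$ for $q\in Q_i$, \textit{belong to cell $i$}. For $h\geq0$ and $m\in\mathbb{N}^n$, let $C_{h,m}(\A)$ be spanned by the monomials having $h$ factors of type $a$ or $z$, and $m_i$ factors belonging to cell $i$ for each $i$. By \eqref{dz}, these spaces are subcomplexes, and their direct sum is $C(\n(\A))$. We put $|m|=\sum m_i$ and $\one=(1,\dots,1)$. Let $C'(\A)$ be the sum of the $C_{h,m}(\A)$ for which some $m_i$ is zero.

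\begin{prop}\label{cycles}
\begin{enumerate}[(i)]
\item The cohomology of $C_{1,\one}(\A)$ has dimension $\cyc(\A)$ in degrees $n$ and $n+1$, and vanishes in the other degrees.
\item For $k<n$, we have $b_k(\n(\A))=\dim H^k(C'(\A))$.
\item We have $b_n(\n(\A))=\dim H^n(C'(\A))+|\Sigma|^n+\cyc(\A)$.
\end{enumerate}
\end{prop}

The degree of a monomial of $C_{h,m}$ is $|m|$ plus the number of its factors of type $a$. So $C^n_{h,\one}$ has as a basis the products $u_1\cdots u_n$, with $u_i$ belonging to cell $i$, in which exactly $h$ factors are of type $z$. We first rule out cocycles with several such factors.

\begin{lem}\label{onehead}
For $h\geq2$, the differential is injective on $C^n_{h,\one}$.
\end{lem}

\begin{proof}
Let $\psi\in C^n_{h,\one}$ be non-zero. After a cyclic renumbering of the cells, some monomial of $\psi$ has a factor $z$ in cell $n$. Among these monomials, choose $\mu$ such that the first cell $j$ carrying a factor $z$ is as small as possible. Since $h\geq2$, we have $j<n$. Let $z_{q,\sigma}$ be the factor of $\mu$ in cell $j$, and let $\nu$ be obtained from $\mu$ by replacing it with $a_qb_{j,\sigma}$.

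Suppose that $\nu$ occurs in $d\mu'$, where $\mu'$ is a monomial of $\psi$. It then comes from a factor $z$ of $\mu'$, in a cell $l$ where $\nu$ has a factor $b$, and $\mu'$ agrees with $\nu$ in the other cells. As $q\in Q_j$, formula \eqref{dz} leaves two possibilities.
\begin{enumerate}[a)]
\item We have $l\equiv j-1$, and $\nu$ comes from the second term of \eqref{dz}. Here $l\neq n$, because $\nu$ has a factor $z$ in cell $n$. So $j>1$, and $\mu'$ has factors $z$ in the cells $j-1$ and $n$. This contradicts the choice of $\mu$.
\item We have $l=j$, and $\nu$ comes from the first term of \eqref{dz}. This term determines $z_{q,\sigma}$, so $\mu'=\mu$.
\end{enumerate}
The coefficient of $\nu$ in $d\psi$ is therefore, up to sign, that of $\mu$ in $\psi$. Hence $d\psi\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cycles}]
(i) The complex $C_{1,\one}$ lives in degrees $n$ and $n+1$. To a configuration $c=(q,w)$ with $q\in Q_i$, attach the monomials
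\[
e_c=b_{1,w_1}\cdots b_{i-1,w_{i-1}}\,z_{q,w_i}\,b_{i+1,w_{i+1}}\cdots b_{n,w_n},\qquad
f_c=a_q\,b_{1,w_1}\cdots b_{n,w_n}.
\]
They form bases in these two degrees. The sign $(-1)^{i-1}$ of the Leibniz rule cancels the one produced by moving the factor $a$ to the front, so
\[
de_c=f_c-f_{\Pi(c)}.
\]
Thus $d$ is the endomorphism $1-\Pi$ of the vector space spanned by the configurations. A vector fixed by $\Pi$ lies in the image of every power of $\Pi$, so it is supported on the periodic configurations. These are permuted by $\Pi$. Hence the sums over the cycles form a basis of the kernel, and the cokernel has the same dimension.

(ii) and (iii). If all the $m_i$ are positive, $C_{h,m}$ vanishes in degrees less than $n$, and also in degree $n$ unless $m=\one$. This proves (ii), and shows that $H^n(C_{h,\one})$ is the kernel of $d$ on $C^n_{h,\one}$. Its dimension is $|\Sigma|^n$ for $h=0$ and $\cyc(\A)$ for $h=1$. It is zero for $h\geq2$ by Lemma \ref{onehead}.
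\end{proof}

\section{Parity of $b_k$}\label{secparity}

Fix a $\PS$-complete language $L$.

\begin{prop}\label{pair}
From a word $\xi$, one can construct in polynomial time two automata $\A_0$ and $\A_1$, with the same odd length $n$, the same alphabet and the same states, such that:
\begin{enumerate}[(i)]
\item the sizes of $\Sigma$ and of the $Q_i$ do not depend on $\xi$;
\item $\cyc(\A_0)-\cyc(\A_1)$ is $1$ if $\xi\in L$, and $0$ otherwise;
\item the complexes $C_{h,m}(\A_0)$ and $C_{h,m}(\A_1)$ are isomorphic whenever some $m_i$ is zero.
\end{enumerate}
\end{prop}

The two automata are the trivial and a twisted double cover of a single one. Hiding such a twist from every partial view is an idea familiar from \cite{CFI}.

\begin{proof}
Take a deterministic one-tape Turing machine deciding $L$ in polynomial space. Choose an odd $n\geq3$, polynomially bounded in the length of $\xi$, such that the input and the whole computation fit in $n$ cells. In the usual way, write the successive descriptions of the machine as words $D_0,D_1,\dots$ of length $n$. A letter records the content of a cell, together with the state of the machine if the head is there; a halting description is repeated for ever. Let $\Sigma$ consist of these letters and a separator $\diamond$, and put
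\[
y_1y_2y_3\cdots=D_0\diamond D_1\diamond D_2\cdots,\qquad y_{-1}=y_0=\diamond.
\]
A letter of $D_{s+1}$ depends only on the letter of $D_s$ in the same place and on its two neighbours. So there is a fixed map $F:\Sigma^3\to\Sigma$, with $F(\,\cdot\,,\diamond,\,\cdot\,)=\diamond$, such that
\begin{equation}\label{shift}
y_{j+n}=F(y_{j-2},y_{j-1},y_j)\qquad (j\geq1).
\end{equation}

A state of our automata consists of a cell, a \textit{bit} and a \textit{mode}:
\[
Q_i=\{i\}\times\Z/2\times\big(\Sigma^2\sqcup\{\mathrm{wait},\mathrm{reset}\}\big).
\]
For $\eta\in\{0,1\}$, the automaton $\A_\eta$ acts as follows when it reads $\sigma$ in the cell $i\in\{1,\dots,n\}$.
\begin{enumerate}
\item[1.] In mode $(\sigma_1,\sigma_2)$, it writes $F(\sigma_1,\sigma_2,\sigma)$. The new mode is wait if $\sigma$ carries the accepting state, and $(\sigma_2,\sigma)$ otherwise.
\item[2.] In mode wait, it writes $\sigma$. The new mode is wait if $i<n$, and reset if $i=n$.
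\item[3.] In mode reset, it writes $y_i$. The new mode is reset if $i<n$. If $i=n$, the new mode is $(\diamond,\diamond)$ and $\eta$ is added to the bit.
\end{enumerate}
In all other cases the bit is unchanged. Property (i) is clear. The proofs of (ii) and (iii) use the following fact:
\begin{enumerate}
\item[$(*)$] for $2\leq j\leq n$, a reset state of $Q_j$ can be entered only from a reset state of $Q_{j-1}$.
\end{enumerate}

(ii) The cycles which never use the mode reset are the same for both automata. Let $c_\epsilon$ be the configuration with state $(1,\epsilon,(\diamond,\diamond))$ and word $D_0$. By $(*)$ and rule 3, a cycle which uses the mode reset contains a complete passage through the cells $1,\dots,n$ in this mode. It therefore contains $c_0$ or $c_1$.

Start from $c_\epsilon$. By \eqref{shift} and induction, until an accepting letter has been read, step $j$ is taken in mode $(y_{j-2},y_{j-1})$, reads $y_j$ and writes $y_{j+n}$. If $\xi\notin L$, this goes on for ever, so no cycle uses the mode reset. If $\xi\in L$, the automaton reads an accepting letter, waits, resets, and arrives at $c_{\epsilon+\eta}$. In $\A_0$ the bit never changes, so $c_0$ and $c_1$ then lie on two distinct cycles. In $\A_1$ they lie on the same cycle. All these cycles use the mode reset, and (ii) follows.

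(iii) Suppose $m_i=0$. Let $\phi$ be the permutation of $Q$ which changes the bit of the reset states of $Q_{i+1},\dots,Q_n$ and fixes every other state; it is the identity if $i=n$. We claim that the maps $\delta_0$, $\delta_1$ of the two automata satisfy
\[
\delta_1(\phi(q),\sigma)=(\phi\times\mathrm{id})\,\delta_0(q,\sigma)\qquad\text{for } q\notin Q_i.
\]
If $q$ is a reset state of $Q_j$ with $i<j<n$, then $\phi$ changes the bit of both $q$ and its successor. If $q$ is a reset state of $Q_n$, the change made by $\phi$ is undone by rule 3 of $\A_1$. In the remaining cases, $\phi$ fixes $q$ and, by $(*)$, its successor, and the two automata act alike. This proves the claim.

It follows that $a_q\mapsto a_{\phi(q)}$, $b_{j,\sigma}\mapsto b_{j,\sigma}$, $z_{q,\sigma}\mapsto z_{\phi(q),\sigma}$ defines an isomorphism between the differential subalgebras generated by the basis vectors not belonging to cell $i$. It preserves $h$ and $m$.
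\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Upper bound}. The rank of a matrix over $\Z$ or $\mathbb{F}_p$, given by $S$ bits, can be computed in uniform $\mathsf{NC}^2$, hence in space $O(\log^2S)$ \cite{ABO,Mu}. If $\K=\Q$, we first rescale the bracket to make the structure constants integral. The matrices of $d$ have at most $2^{\dim\n}$ rows and columns, and each entry is computable in polynomial time from its two indices. We run the rank algorithm and recompute an entry whenever it is needed. This gives the ranks of $d$, and so $b_k(\n)$, in polynomial space.

\textbf{Lower bound}. Given $\xi$, put $\n_\eta=\n(\A_\eta)$. By Propositions \ref{cycles} and \ref{pair}, we have $b_j(\n_0)=b_j(\n_1)$ for $j<n$, while $b_n(\n_0)-b_n(\n_1)$ is $1$ if $\xi\in L$ and $0$ otherwise. The K\"unneth formula gives
\[
b_n(\n_0\oplus\n_1)=b_n(\n_0)+b_n(\n_1)+\sum_{0<j<n}b_j(\n_0)\,b_{n-j}(\n_0).
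\]
Since $n$ is odd, the terms of the last sum are equal in pairs. So $b_n(\n_0\oplus\n_1)$ is odd if and only if $\xi\in L$. The conditions on the structure constants follow from \eqref{dz} and Proposition \ref{pair}(i).
\end{proof}

\section{Betti numbers of $\Lie(G)$}\label{secgraphs}

Write $P_G(t)=\sum_kb_k(\Lie(G))t^k$. Let $\Gamma=(V,E)$ be an $r$-regular simple graph with $n$ vertices. For $c\geq0$, we define a bipartite graph $G_c$ in two steps. First take the graph on $V\sqcup E$ in which each $e\in E$ is joined to its two ends. Then join each $v\in V$ to the centre $w$ of its own copy of the star $S_c$ with $c$ leaves.

\begin{prop}\label{matchings}
The number of perfect matchings of $\Gamma$ can be computed in polynomial time from the polynomials $P_{G_c}$, $0\leq c\leq n$, and $P_{S_c}$, $0\leq c\leq n+1$.
\end{prop}

Counting the perfect matchings of a $3$-regular bipartite graph is $\SP$-complete \cite{DL}, so this proposition implies Theorem \ref{graphs}. We use polynomial interpolation, in the manner of Valiant \cite{Va}, to cancel the summands which do not involve every vertex of $V$. The splitting of $C(\Lie(G))$ according to the set of vertices involved is studied in \cite{AB1}.

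\medskip

Let $R=\K[\theta_e:e\in E]$. Tensor products are taken over $\K$, with the $\theta_e$ acting as derivations and the usual sign rule. For a bounded complex $N$ of $R$-modules, let $\Kos(N)$ be $\bigwedge(x_e:e\in E)\otimes N$, with differential $d_N+\sum x_e\theta_e$. If $N$ is finite-dimensional, let $p(N)$ be the Poincar\'e polynomial of $\Kos(N)$. It is additive on direct sums. Filtering by the number of factors $x_e$, we see that if $H^j(N)=0$ for $j<k$, then
\begin{equation}\label{lowest}
p(N)=\dim H^k(N)^\theta\cdot t^k+O(t^{k+1}),
\end{equation}
where the exponent $\theta$ denotes the common kernel of the $\theta_e$.

For $v\in V$ and a bounded complex $K$ of $\K[\theta]$-modules, put
\[
N_v(K)=\bigwedge(x_v,\ z_{ev}:e\ni v)\otimes K,\qquad d=d_K+x_v\theta.
\]
This is a complex of $R$-modules, where $\theta_e$ acts by $x_v\,\partial/\partial z_{ev}$ if $v\in e$ and by zero otherwise. Let $J_k=\K[\theta]/(\theta^k)$, placed in degree zero, and define
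\[
\Phi_j=\sum_{U\subset V,\ |U|=j}p\Big(\bigotimes_{v\notin U}N_v(J_1)\otimes\bigotimes_{v\in U}N_v(J_2)\Big)\qquad(0\leq j\leq n).
\]

\begin{lem}\label{interp}
Define $\alpha_c$ and $\beta_c$ by
\[
\alpha_c+2\beta_c=(1+t)P_{S_c},\qquad (1+t)(\alpha_c+\beta_c)=P_{S_{c+1}}.
\]
They are polynomials, with $\alpha_c=1+ct+O(t^2)$ and $\beta_c=t+O(t^3)$, and
\begin{equation}\label{vander}
P_{G_c}=\sum_{j=0}^n\alpha_c^{\,n-j}\beta_c^{\,j}\,\Phi_j.
\end{equation}
\end{lem}

\begin{proof}
Let $K_c=\bigwedge(z)\otimes C(\Lie(S_c))$, with $dz=0$ and $\theta=x_w\,\partial/\partial z$. Taking $z=z_{vw}$ at each vertex $v$, we have
\[
C(\Lie(G_c))=\Kos\Big(\bigotimes_{v\in V}N_v(K_c)\Big).
\]
Filtering by the number of factors $x_e$ and $x_v$ shows that the cohomology of the right-hand side depends only on the quasi-isomorphism type of $K_c$ over $\K[\theta]$. This ring is a principal ideal domain, so $K_c$ may be replaced by $H(K_c)$ with zero differential. As $\theta^2=0$, the latter is a sum of shifted copies of $J_1$ and $J_2$. If $\alpha_c$ and $\beta_c$ denote their graded multiplicities, expanding the tensor product gives \eqref{vander}.

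These multiplicities satisfy the two equations of the statement. The first expresses that $H(K_c)=\bigwedge(z)\otimes H(\Lie(S_c))$. For the second, $C(\Lie(S_{c+1}))$ is $\bigwedge(x_v)\otimes K_c$ with differential $d+x_v\theta$, so that each Jordan block contributes $1+t$.

Finally, the coefficient of $t^{k+1}$ in $\beta_c$ is the rank of multiplication by $x_w$ on $H^k(\Lie(S_c))$. It is $1$ for $k=0$. It is $0$ for $k=1$, because $x_wx_u$ is exact for each leaf $u$. Together with $P_{S_c}=1+(c+1)t+O(t^2)$, this gives the two expansions.
\end{proof}

Let $M_v$ be the $R$-module spanned by $x_v$ and the $z_{ev}$; it is the part of degree one of $N_v(J_1)$.

\begin{lem}\label{invariants}
For $W\subset V$, the dimension of $(\bigotimes_{v\in W}M_v)^\theta$ is the number of matchings, the empty one included, of the subgraph of $\Gamma$ induced on $W$.
\end{lem}

\begin{proof}
With the transposed action, the dual of $M_v$ is the quotient of $\K[y_{ev}:e\ni v]$ by all quadratic monomials, and $\theta_e$ acts by multiplication by $y_{ev}$. So the dual of our space is the tensor product of these algebras, divided by the ideal generated by the linear forms $\sum_{v\in e\cap W}y_{ev}$. If $e$ has just one end in $W$, its variable is killed. If it has both ends in $W$, its two variables become opposite. What remains is the algebra with one generator $y_e$ for each edge contained in $W$, and relations $y_ey_{e'}=0$ whenever $e$ and $e'$ meet or coincide. Its non-zero monomials correspond to the matchings.
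\end{proof}

\begin{proof}[Proof of Proposition \ref{matchings}]
The rational functions $\beta_c/\alpha_c=t-ct^2+O(t^3)$ are pairwise distinct. The equations \eqref{vander}, for $0\leq c\leq n$, thus form an invertible Vandermonde system over $\Q(t)$. Its entries are integer polynomials in one variable, of polynomial size, so the $\Phi_j$ can be computed in polynomial time. We claim that the number of perfect matchings is the coefficient of $t^n$ in
\[
\Psi=\sum_{j=0}^n(rt-1)^j\,\Phi_j.
\]

The differential of $N_v(J_1)$ is zero, and $N_v(J_1)=\K\oplus N'_v$, where $N'_v$ is the part of positive degree. Thus $H^0(N'_v)=0$ and $H^1(N'_v)=M_v$.

Let $u_0,u_1$ be a basis of $J_2$ with $\theta u_1=u_0$. Then $N_v(J_2)=\K\oplus N''_v$, where $\K$ is spanned by $u_0$ and $N''_v$ by the other monomials. This is a decomposition of complexes of $R$-modules, since $d$ and the $\theta_e$ kill $u_0$ and take their values in the multiples of $x_v$. We have $du_1=x_vu_0$, so $H^0(N''_v)=0$. The space $H^1(N''_v)$ has as a basis the classes of $x_vu_1$ and of the $r$ elements $z_{ev}u_0$. The $\theta_e$ act on it by zero, as $x_vu_0$ is exact.

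Extending $p$ linearly over $\Z[t]$, we obtain
\[
\Psi=p\Big(\bigotimes_{v\in V}\big(N'_v+(rt-1)N''_v+rt\,\K\big)\Big).
\]
Expand the product. By \eqref{lowest} and the K\"unneth formula, each term is divisible by $t^n$. Group the terms according to the set $W$ of vertices at which $N'_v$ is chosen. In the coefficient of $t^n$, each vertex outside $W$ contributes the factor $-(r+1)+r=-1$. This coefficient is therefore
\[
\sum_{W\subset V}(-1)^{n-|W|}\dim\Big(\bigotimes_{v\in W}M_v\Big)^\theta .
\]
By Lemma \ref{invariants} and inclusion--exclusion, it counts the matchings which cover $V$.
\end{proof}

\section{Total Betti numbers}\label{sectotal}

Here $\K=\Q$. For an automaton $\A$, put
\[
B_\A(x,y)=\sum_{h,m}\dim H^*(C_{h,m}(\A))\,x^hy^{|m|}.
\]

\begin{prop}\label{recover}
The polynomial $B_\A$ can be computed in polynomial time with an oracle for the total Betti numbers of nilpotent Lie algebras of class at most five.
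\end{prop}

Write $\n=\n(\A)=\mathfrak{a}\oplus\mathfrak{b}\oplus\mathfrak{z}$ according to the three types of basis vectors. The only non-zero brackets are those between $\mathfrak{a}$ and $\mathfrak{b}$, and they lie in $\mathfrak{z}$. Let $\m=\n\otimes\mathrm{Mat}_2(\Q)$ be the $2$-step nilpotent Lie algebra whose only non-zero brackets are, up to antisymmetry,
\[
[a\otimes X,\,b\otimes Y]=[a,b]\otimes XY\qquad(a\in\mathfrak{a},\ b\in\mathfrak{b}).
\]
An element $(g_1,g_2,g_3)$ of $SL_2^3$ acts on the matrices in the three summands by $g_1Xg_2^{-1}$, $g_2Yg_3^{-1}$ and $g_1Zg_3^{-1}$. This is an action by automorphisms. Let $\chi(t_1,t_2,t_3)$ be the character of $H^*(\m)$ on the torus $g_i=\mathrm{diag}(t_i,t_i^{-1})$.

Let $U_i$ be the standard representation of the $i$-th factor, viewed as an abelian Lie algebra, and let $\mathfrak{u}\simeq\Q^3$ be the strictly upper triangular subalgebra of $\mathfrak{sl}_2^3$. For $s\in\mathbb{N}^3$, put
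\[
\m_s=\m\oplus U_1^{\oplus s_1}\oplus U_2^{\oplus s_2}\oplus U_3^{\oplus s_3},\qquad \mathfrak{q}_s=\mathfrak{u}\ltimes\m_s.
\]
We call $\mu_1+\mu_2+\mu_3$ the \textit{level} of the weight $t_1^{\mu_1}t_2^{\mu_2}t_3^{\mu_3}$. In $\m$, the diagonal matrices have level $0$, and the two other matrix units have levels $\pm2$. Finally, let $\tau_i=t_i+2+t_i^{-1}$, and let $\CT$ denote the constant term of a Laurent polynomial.

\begin{lem}\label{constant}
The Lie algebra $\mathfrak{q}_s$ is nilpotent of class at most five, and
\[
b(\mathfrak{q}_s)=\CT\big(\chi\,\tau_1^{s_1+1}\tau_2^{s_2+1}\tau_3^{s_3+1}\big).
\]
\end{lem}

\begin{proof}
Give degree $1$ to $\mathfrak{u}$. Give a vector of level $\ell$ the degree $2+\ell/2$ in $(\mathfrak{a}\oplus\mathfrak{b})\otimes\mathrm{Mat}_2$, the degree $4+\ell/2$ in $\mathfrak{z}\otimes\mathrm{Mat}_2$, and the degree $(3+\ell)/2$ in $U_i$. This grades $\mathfrak{q}_s$ by the integers from $1$ to $5$, which bounds its class.

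The complex $C(\mathfrak{q}_s)$ is the cochain complex of $\mathfrak{u}$ with coefficients in $C(\m_s)$. By complete reducibility, $C(\m_s)$ is equivariantly homotopy equivalent to its cohomology, whose character is $\chi\,\tau_1^{s_1}\tau_2^{s_2}\tau_3^{s_3}$. It remains to check that $\dim H^*(\mathfrak{u},W)=\CT(\chi_W\tau_1\tau_2\tau_3)$ for an irreducible module $W$ with character $\chi_W$. Both sides are products over the three factors. For one factor, the left side is $2$, because the raising operator has a single Jordan block. The right side is twice the multiplicity of the weight $0$ plus those of the weights $\pm1$, which is also $2$.
\end{proof}

\textit{Remark}. Reading Betti numbers from the number of irreducible $\mathfrak{sl}_2$-summands is a classical device; see \cite{AS}. The next lemma is an extremal weight argument of the kind used by Kostant \cite{Ko}.

\begin{lem}\label{face}
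Put $x=t_1/t_2$ and $y=t_2/t_3$. Let $\Omega$ be the product of the basis vectors of level $2$ of $\m^\vee$, and let $\omega$ be its weight. The part of level $2\dim\n$ of $\chi$ is
\[
\omega\,B_\A(x,y)\,B_\A(x^{-1},y^{-1}).
\]
\end{lem}

\begin{proof}
Let $\mathfrak{l}\subset\m$ be the subalgebra of level $0$. The part of level $2\dim\n$ of $C(\m)$ is $\Omega\cdot\bigwedge\mathfrak{l}^\vee$. The factors of $\Omega$ of type $a$ or $b$ are closed. Each term of the differential of a factor of type $z$ contains a generator of level $2$ and of type $a$ or $b$, which already occurs in $\Omega$. Hence $d\Omega=0$.

On $\mathfrak{l}^\vee$, the differentials of $\m$ and of $\mathfrak{l}$ differ by products of a generator of level $2$ and one of level $-2$, and these are annihilated by $\Omega$. So multiplication by $\Omega$ identifies $C(\mathfrak{l})$, up to a shift, with the part of level $2\dim\n$ of $C(\m)$.

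The two diagonal matrix units give an isomorphism $\mathfrak{l}\simeq\n\oplus\n$. The generators of types $a$, $b$, $z$ have weights $x$, $y$, $xy$ in one copy, and the inverse weights in the other. The K\"unneth formula completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recover}]
The Laurent polynomial $\chi\tau_1\tau_2\tau_3$ is invariant under each inversion $t_i\mapsto t_i^{-1}$, and its exponents are at most $D=\dim\m+1$ in absolute value. For $0\leq j\leq D$, the sum $t_i^j+t_i^{-j}$ is a polynomial of degree $j$ in $\tau_i$, computable in polynomial time. By Lemma \ref{constant}, the $(D+1)^3$ numbers $b(\mathfrak{q}_s)$ with $0\leq s_i\leq D$ therefore give all the coefficients of $\chi\tau_1\tau_2\tau_3$. A division gives $\chi$, and Lemma \ref{face} gives $B_\A(x,y)B_\A(x^{-1},y^{-1})$.

By Poincar\'e duality for $\n$, this product is $B_\A(x,y)^2$ divided by the weight of the top exterior power of $\n^\vee$, which is a known monomial. Since $B_\A(0,0)=1$, the coefficients of $B_\A$ are obtained from those of its square by induction on the total degree.
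\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
Let $\A_0$ and $\A_1$ be attached to a word $\xi$ by Proposition \ref{pair}. If $|m|=n$ and $m\neq\one$, some $m_i$ is zero. By Propositions \ref{pair}(iii) and \ref{cycles}(i), the coefficient of $xy^n$ in $B_{\A_0}-B_{\A_1}$ is thus $2\,\cyc(\A_0)-2\,\cyc(\A_1)$. It is non-zero if and only if $\xi\in L$, and Proposition \ref{recover} allows us to compute it.
\end{proof}

\section{Examples}\label{secex}

\subsection{The case of a binary counter}

Take $\Sigma=\{0,1\}$ and let the states be carries: $Q_1$ contains only the carry $1$, and every other $Q_i$ contains the carries $0$ and $1$. The automaton adds the carry to the current cell and passes on the new carry, which is discarded after cell $n$. One turn adds $1$ to the content of the tape modulo $2^n$, so there is exactly one cycle, of length $n2^n$.

The Lie algebra $\n(\A)$ has dimension $8n-3$. The space $H^n(C_{1,\one})$ is a line, spanned by a cocycle with $n2^n$ monomials, one for each step of the computation.

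\subsection{The case of a single edge}

Let $\Gamma$ be an edge, so that $n=2$ and $r=1$. Here $R$ is a principal ideal domain, and the cohomology of $N_v(J_2)$ is a trivial $R$-module of graded dimension $(1+t)^2$. Hence
\begin{align*}
\Phi_0&=P_{S_2}=1+3t+6t^2+6t^3+3t^4+t^5,\\
\Phi_1&=2(1+t)^2P_{S_1}=2(1+t)^2(1+2t+2t^2+t^3),\\
\Phi_2&=(1+t)^5.
\end{align*}
We have $\alpha_0=1+t^2$ and $\beta_0=t$, so \eqref{vander} gives $1+5t+17t^2+O(t^3)$ for the path $G_0$ on five vertices. Moreover
\[
\Psi=\Phi_0+(t-1)\Phi_1+(t-1)^2\Phi_2=t^2+O(t^3),
\]
which accounts for the unique perfect matching of $\Gamma$.

\begin{thebibliography}{99}

\bibitem{AB2} M. Aldi, S. Bevins, E. Chatzitheodoridis, S. Da Silva, Q. Frias and T. Mej\'ia G\'omez, \textit{Poincar\'e polynomials of nilmanifolds associated with path graphs}, arXiv:2611.17014.

\bibitem{AB1} M. Aldi, A. Butler, J. Gardiner, D. Grandini, M. Lichtenwalner and K. Pan, \textit{On the cohomology of Lie algebras associated with graphs}, J. Pure Appl. Algebra 229 (2025), 107838.

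\bibitem{AGR} M. Aldi, S. Gharibian and D. Rudolph, \textit{Lie algebra cohomology and the quantum satisfiability problem}, arXiv:2612.20269.

\bibitem{ABO} E. Allender, R. Beals and M. Ogihara, \textit{The complexity of matrix rank and feasible systems of linear equations}, Comput. Complexity 8 (1999), 99--126.

\bibitem{ACJ} G. F. Armstrong, G. Cairns and B. Jessup, \textit{Explicit Betti numbers for a family of nilpotent Lie algebras}, Proc. Amer. Math. Soc. 125 (1997), 381--385.

\bibitem{AS} G. F. Armstrong and S. Sigg, \textit{On the cohomology of a class of nilpotent Lie algebras}, Bull. Austral. Math. Soc. 54 (1996), 517--527.

\bibitem{CC} C. Cade and P. M. Crichigno, \textit{Complexity of supersymmetric systems and the cohomology problem}, arXiv:2107.00011.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, \textit{An optimal lower bound on the number of variables for graph identification}, Combinatorica 12 (1992), 389--410.

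\bibitem{DL} P. Dagum and M. Luby, \textit{Approximating the permanent of graphs with large factors}, Theoret. Comput. Sci. 102 (1992), 283--305.

\bibitem{DM} S. G. Dani and M. G. Mainkar, \textit{Anosov automorphisms on compact nilmanifolds associated with graphs}, Trans. Amer. Math. Soc. 357 (2005), 2235--2251.

\bibitem{GL} A. Garv\'in and L. Lechuga, \textit{The computation of the Betti numbers of an elliptic space is a NP-hard problem}, Topology Appl. 131 (2003), 235--238.

\bibitem{Ko} B. Kostant, \textit{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{Mu} K. Mulmuley, \textit{A fast parallel algorithm to compute the rank of a matrix over an arbitrary field}, Combinatorica 7 (1987), 101--104.

\bibitem{No} K. Nomizu, \textit{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954), 531--538.

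\bibitem{Ru} D. Rudolph, \textit{Towards a universal gateset for $\mathsf{QMA}_1$}, arXiv:2411.02681.

\bibitem{Si} S. Sigg, \textit{Laplacian and homology of free two-step nilpotent Lie algebras}, J. Algebra 185 (1996), 144--161.

\bibitem{Va} L. G. Valiant, \textit{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979), 410--421.

\end{thebibliography}

\end{document}
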